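\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of global existence in 2-D exterior domains]
{A short proof of global existence for 2-D quadratic quasilinear wave equations
with the null condition in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou, Yin and Yuan proved that small solutions of 2-D quadratic quasilinear wave equations
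with the null condition exist globally outside a star-shaped obstacle under the Dirichlet condition,
and they obtained pointwise and local energy decay estimates.
We give a short proof of their whole theorem, with fewer derivatives and slightly better rates.
It uses no decomposition into basic null forms, no change of unknown and no Fourier analysis.
The main observation is that the borderline decay $t^{-1}$ near the obstacle follows from the boundedness
of one scalar quantity, the spacetime integral of the nonlinearity.
The theorem is then obtained from an energy inequality and a single linear estimate, applied five times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem for a quadratic quasilinear wave equation outside a planar obstacle:
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u=Q^{\alpha\beta\gamma}\p^2_{\alpha\beta}u\,\p_\gamma u&&\text{in }[0,\infty)\times\cK,\\
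&u=0&&\text{on }[0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,\cdot)=(\ve u_0,\ve u_1)&&\text{in }\cK.
\end{aligned}
\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, $\p=(\p_0,\p_1,\p_2)$ with $\p_0=\p_t$, and repeated Greek indices are summed from $0$ to $2$.
The domain is $\cK=\R^2\setminus\cO$, where $\cO$ is compact, has smooth boundary, and has the origin as an interior point.
The functions $u_0,u_1$ are smooth and vanish for $|x|\ge M_0$.
The constants $Q^{\alpha\beta\gamma}$ are symmetric in $\alpha,\beta$ and obey the null condition:
\begin{equation}\label{null}
Q^{\alpha\beta\gamma}=Q^{\beta\alpha\gamma},\qquad
Q^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0\quad\text{for all }\xi\in\{\pm1\}\times\mathbb S^1.
\end{equation}
The equation determines the functions $\p_t^ku(0,\cdot)$ from the data.
The data are \emph{compatible up to order $2N+1$} if these functions vanish on $\p\cK$ for $0\le k\le2N$.
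We write $Z=(\p_t,\p_1,\p_2,\Omega)$ with $\Omega=x_1\p_2-x_2\p_1$, and
$\bar\p=(\bar\p_1,\bar\p_2)$ with $\bar\p_i=\p_i+\frac{x_i}{|x|}\p_t$.

Up to the small improvements listed in Remark \ref{rmk:compare}, the following theorem is due to
Hou, Yin and Yuan \cite{HYY} (see also \cite{HYY2}). Our purpose is to give it a short proof.

\begin{theorem}\label{thm}
Let $\cO$ be star-shaped, let \eqref{null} hold, and fix $N\ge34$ and $0<\delta\le1/20$.
There is $\ve_0>0$ with the following property. If $0<\ve\le\ve_0$,
\[
\|u_0\|_{H^{2N+1}(\cK)}+\|u_1\|_{H^{2N}(\cK)}\le1,
\]
and the data are compatible up to order $2N+1$, then \eqref{QWE} has a global solution
$u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\cK))$. It satisfies
\begin{subequations}
\begin{align}
\sum_{|a|\le2N-33}|\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t-|x|}^{-1},\label{thm:a}\\
\sum_{|a|\le2N-33}|\bar\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t+|x|}^{-1},\label{thm:b}\\
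\sum_{|a|\le2N-31}|Z^au|&\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{\delta-1/2},\label{thm:c}
\end{align}
\end{subequations}
and, for every $R>1$ and $\cK_R=\cK\cap\{|x|\le R\}$,
\begin{equation}\label{thm:LE}
\sum_{|a|\le2N-28}\|\p^au(t)\|_{L^2(\cK_R)}\le C_R\,\ve(1+t)^{-1}.
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:compare}
Theorem 1.1 of \cite{HYY} assumes $N\ge59$. It gives the four estimates for $|a|$ up to $N+1$, $N+1$, $N$ and $2N-41$
respectively, with $\delta=0.001$ and with an extra factor $\w{t+|x|}^{0.001}$ in \eqref{thm:b} and \eqref{thm:c}.
Since $2N-33\ge N+1$, it is contained in Theorem \ref{thm}.
\end{remark}

\begin{remark}
Besides textbook facts, we quote four results: local existence, an elliptic estimate, a weighted Sobolev inequality,
and the classical decay of local energy for the linear Dirichlet problem.
They are stated in Section \ref{sec:prelim}, and \cite{HYY} takes all four as known too.
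No result proved in \cite{HYY} is used, and every pointwise estimate for the wave equation that we need is proved below.
\end{remark}

We recall what is known about small solutions of equations of this type in $n$ space dimensions.

\smallskip
$\bullet$ For $n\ge4$ they are global. See \cite{Hormander} for the Cauchy problem and \cite{ST86,MS06} for exterior domains.

\smallskip
$\bullet$ For $n=3$ they are global under the null condition. This is due to Christodoulou \cite{Christodoulou} and
Klainerman \cite{Klainerman} in $\R^3$. For exterior domains see \cite{KSS02,MS05,KK}.

\smallskip
$\bullet$ For $n=2$ and cubic nonlinearities, Kubo proved almost global existence outside a star-shaped obstacle \cite{Kubo14},
and global existence for semilinear equations with the null condition \cite{Kubo13}.

\smallskip
$\bullet$ For $n=2$ and quadratic nonlinearities with the null condition, Alinhac \cite{Alinhac} solved the Cauchy problem,
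and \cite{HYY,HYY2} solved the exterior problem. Later work treats the failure of the null condition \cite{LRX,DHY},
the Neumann problem \cite{HYYN}, and additional cubic terms without null structure \cite{HY}.
We know of no other proof of the theorem of \cite{HYY}.

\smallskip
The difficulty is a logarithm. To keep the growth of the energy polynomial, one wants $|\p^2u|\ls\ve t^{-1}$ near the obstacle.
The null condition leads to $\|\Box u(t)\|_{L^1}\ls t^{-1}$, and a general source of this size produces a free wave
of size $t^{-1}\ln t$ there. In \cite{HYY} the logarithm is removed by splitting the nonlinearity into the forms
$Q_0$, $Q_{0i}$, $Q_{12}$, eliminating $Q_0$ with a new unknown, and rewriting the others as weighted divergences plus errors.
This is combined with quoted weighted estimates for the Cauchy problem, two further ones proved by Littlewood--Paley theory,
five linear estimates in $\cK$, and a chain of fourteen lemmas that gradually improve the bounds.
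We replace these steps by three observations.

\medskip
{\bf $\bullet$ One scalar quantity controls the logarithm.}
The logarithm comes from the distant past of the point of observation, where the fundamental solution is nearly constant.
It is therefore absent when $\int^t\!\!\int\Box u\,dx\,ds$ is bounded in $t$ (Lemma \ref{lem:charge}).
This bound is immediate, because every expression $\p^2u\,\p u$ is the divergence of a quadratic form in $\p u$.
For $Z^a\Box u$ with $a\ne0$ the corresponding bound is automatic.

\medskip
{\bf $\bullet$ The Cauchy problem reduces to a Beta integral.}
Along a generator of a light cone, the squared Minkowski distance to a fixed point is an affine function.
Slicing the source into light cones therefore gives the weighted $L^\infty$ estimate in a few lines (Lemma \ref{lem:beta}).
Derivatives are recovered by integration along characteristics and, for sources near the obstacle,
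by cutting the fundamental solution into two pieces.

\medskip
{\bf $\bullet$ A single linear estimate improves its own input.}
Lemma \ref{lem:ibvp} turns a bound for $\Box u$ into bounds for $\p u$ and $\bar\p u$.
The null condition turns these back into a bound for $\Box u$, better by almost $t^{-1/2}$, at the cost of six derivatives.
Four rounds lead from a crude energy estimate to the borderline bound for $\Box u$, and a fifth gives the theorem.

\medskip
The framework is borrowed. The ghost weight is due to Alinhac \cite{Alinhac}, and the cutoff method follows \cite{ST86,Kubo14}.
Working with $\p$ and $\Omega$ alone and estimating $\bar\p u$ along characteristics is the method of
Katayama and Kubo \cite{KK,Kubo13}; for integration along characteristics see also \cite{Lindblad}.
Estimates like Lemma \ref{lem:beta} are known, with longer proofs \cite{Glassey,DiFlaviano,Kubo14},
and Lemma \ref{lem:compact} is a version of \cite[Lemma 3.9]{HYY}.
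From \cite{HYY} we take the scheme of the energy estimates in Section \ref{sec:energy}, the plan of trading derivatives for decay,
and the insight that a divergence structure should remove the logarithm.
The identity \eqref{div} is noted in \cite[Remark 1.4]{HYY} and is used in \cite{DHY}, without the null condition,
to obtain decay with a small power loss.

\smallskip
Section \ref{sec:null} contains the algebra and Section \ref{sec:prelim} the quoted results.
Sections \ref{sec:cauchy} and \ref{sec:ibvp} treat the linear equation in $\R^2$ and in $\cK$.
The energy estimates are in Section \ref{sec:energy}, and Section \ref{sec:proof} completes the proof.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $r=|x|$, $\w{x}=(1+|x|^2)^{1/2}$, and $Z^a=\p_t^{a_1}\p_1^{a_2}\p_2^{a_3}\Omega^{a_4}$.
The relation $b\le a$ is meant componentwise.
\item $|Z^{\le m}f|=\sum_{|a|\le m}|Z^af|$. The quantities $|\p^{\le m}f|$, $|\p Z^{\le m}f|$ and $|\bar\p Z^{\le m}f|$
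are defined in the same way.
\item $f\ls g$ and $f=O(g)$ mean $|f|\le Cg$. The constant may depend on $\cO$, $Q$, $M_0$, $N$, $\delta$ and other fixed exponents,
but not on $\ve$, on the final time $T$, or on the bootstrap constant $\eta$.
\end{itemize}

\section{Null condition and divergence structure}\label{sec:null}

A constant tensor $P^{\alpha\beta\gamma}$ is called \emph{null} if it has both properties in \eqref{null}.
From now on $\xi=(1,-x/r)$. With $\bar\p_0=0$ we have $\p_\alpha=\xi_\alpha\p_t+\bar\p_\alpha$, and hence
\begin{equation}\label{frame}
\p_\alpha f=\xi_\alpha\p_tf+O(|\bar\p f|),\qquad
\p^2_{\alpha\beta}f=\xi_\alpha\xi_\beta\p_t^2f+O(|\bar\p\p f|).
\end{equation}

\begin{lemma}
If $P$ is null, then
\begin{equation}\label{null:est}
|P^{\alpha\beta\gamma}\p^2_{\alpha\beta}f\,\p_\gamma g|\ls|\bar\p\p f||\p g|+|\p^2f||\bar\p g|.
\end{equation}
Let $F=Q^{\alpha\beta\gamma}\p^2_{\alpha\beta}u\,\p_\gamma u$. There are null tensors $Q_{abc}$ such that
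\begin{equation}\label{leibniz}
Z^aF=\sum_{b+c\le a}Q_{abc}^{\alpha\beta\gamma}\,\p^2_{\alpha\beta}Z^bu\,\p_\gamma Z^cu.
\end{equation}
Moreover,
\begin{equation}\label{div}
F=\p_\alpha J^\alpha,\qquad J^\alpha=\big(Q^{\alpha\beta\gamma}-\tfrac12Q^{\beta\gamma\alpha}\big)\p_\beta u\,\p_\gamma u.
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{frame} gives \eqref{null:est}.
Formula \eqref{leibniz} follows by induction from the Leibniz rule (cf.\ \cite[Lemma 6.6.5]{Hormander}).
Indeed, the commutators $[\Omega,\p]$ add a term whose tensor is the derivative of the given one under rotations,
and rotations preserve the linear space of null tensors.
Finally, $\p_\alpha J^\alpha=F+Q^{\alpha\beta\gamma}\p_\beta u\,\p^2_{\alpha\gamma}u-Q^{\beta\gamma\alpha}\p^2_{\alpha\beta}u\,\p_\gamma u$,
and the last two terms cancel after relabelling.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

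\subsection{Local existence and normalization}\label{sec:local}

We use the standard local theory \cite{DH,ST87} (see also \cite[Section 9]{KSS02}).
For data as in Theorem \ref{thm} and small $\ve$, problem \eqref{QWE} has a unique maximal solution
$u\in\bigcap_{j=0}^{2N+1}C^j([0,T^*),H^{2N+1-j}(\cK))$. It vanishes for $r\ge t+M_0$, and
$\|\p^{\le2N+1}u(0)\|_{L^2}\ls\ve$. One has $T^*=\infty$ provided that $\|\p u(t)\|_{L^\infty}$ stays below a small constant
depending on $Q$ and $\|\p^{\le2N+1}u(t)\|_{L^2}$ is bounded on bounded subsets of $[0,T^*)$.
By the Sobolev embedding, $u$ is of class $C^{2N-1}$ up to the boundary.

The dilation $u\mapsto\lambda^{-1}u(\lambda t,\lambda x)$ preserves the equation, so we may assume $\cO\subset\{r<1/2\}$.
\emph{We also translate time so that the data are given at $t_0=M_0+1$.} Then $u$ is supported in
\[
\Lambda=\{(t,x):\tau\ge1\},\qquad\text{where }\tau=t-r.
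\]
On the support of $u$, the quantities $r$, $\tau$, $t$ are comparable to the weights $\w{x}$, $\w{t-|x|}$, $\w{t+|x|}$
of Theorem \ref{thm}. Sources will be measured by
\[
\cW_\kappa=r^{-3/2}\,t^{\kappa-1/2}\,\tau^{-1-\delta}=t^\kappa\cW_0,\qquad0\le\kappa<1/2.
\]
In the linear estimates below, \emph{all solutions and sources are defined for $t\le T$ and vanish outside $\Lambda$},
and inequalities are meant on $\Lambda\cap\{t\le T\}$.

\subsection{Standard estimates in exterior domains}

For $f$ with bounded support in $\overline\cK$ we have, by \cite[Lemmas 3.6 and 3.1]{Kubo14},
\begin{align}
r^{1/2}|f|&\ls\|Z^{\le2}f\|_{L^2(\cK)},\label{sobolev}\\
\|\nabla^lf\|_{L^2(\cK)}&\ls\|\Delta f\|_{H^{l-2}(\cK)}+\|\nabla f\|_{L^2(\cK)}
\qquad(l\ge2,\ f\in H^l\cap H^1_0).\label{elliptic}
\end{align}
Next, let $z$ be a finite energy solution of $\Box z=0$ in $\cK$, with $z=0$ on $\p\cK$ and data $(0,g)$ at $t=0$,
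where $g$ vanishes for $r\ge1$. Since $\cO$ is star-shaped, the local energy decays
(\cite{Vainberg}; see also \cite[proof of Lemma 3.2]{Kubo14}):
\begin{equation}\label{vainberg}
\|\p^{\le1}z(t)\|_{L^2(\cK_R)}\le C_R(1+t)^{-1}\ln^{-2}(2+t)\,\|g\|_{L^2(\cK)}.
\end{equation}
We shall twice use an elementary inequality. If $0\le k\in L^1(0,\infty)$ and $k(s)\ls s^{-1}\ln^{-2}s$ for $s\ge2$,
then splitting the integral at $s=t/2$ gives
\begin{equation}\label{conv}
\int_1^tk(t-s)\,s^{\kappa-1}ds\ls t^{\kappa-1}\qquad(t\ge1,\ 0\le\kappa<1/2).
\end{equation}

\begin{lemma}[cf.\ Lemma 3.2 of \cite{Kubo14}]\label{lem:LE}
Let $m\ge2$ and $0\le\kappa<1/2$. Let $z$ be of class $C^m$ for $x\in\overline\cK$ and vanish on $\p\cK$.
Suppose that $\Box z$ is of class $C^{m-1}$, vanishes for $r\ge1$, and satisfies $|\p^{\le m-1}\Box z|\le t^{\kappa-1}$.
Then $\|\p^{\le m}z(t)\|_{L^2(\cK_R)}\le C_R\,t^{\kappa-1}$ for all $R>1$.
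\end{lemma}

\begin{proof}
For $j\le m-1$, Duhamel's formula with \eqref{vainberg} and \eqref{conv} gives the bound for $\p^{\le1}\p_t^jz$.
Now induct on the number of space derivatives, for all $R$ at once. To do so, apply \eqref{elliptic} to a cutoff of $\p_t^jz$
and use $\Delta\p_t^jz=\p_t^{j+2}z-\p_t^j\Box z$.
\end{proof}

\section{Estimates of the Cauchy problem}\label{sec:cauchy}

Let $E=(2\pi)^{-1}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$ be the forward fundamental solution of $\Box$. For $t>r$,
\begin{equation}\label{E}
0<E\ls t^{-1/2}\tau^{-1/2},\qquad|\p E|\ls t^{-1/2}\tau^{-3/2}.
\end{equation}
Convolution with $E$ commutes with the fields $Z$ and preserves the property of vanishing outside $\Lambda$.

\begin{lemma}\label{lem:beta}
Let $0<\mu<1/2$ and $\nu\ne1$. If $|H|\le r^{\mu-2}\tau^{-\nu}$, then
\[
|E*H|\ls t^{-1/2}\tau^{\mu+1/2-\min\{\nu,1\}}.
\]
\end{lemma}

\begin{proof}
In $\iint E(t-s,x-y)H(s,y)\,dy\,ds$ use the variables $\rho=|y|$, $\sigma=s-\rho$, and the angle $\theta$ from $x$ to $y$.
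Put $t'=t-\sigma$. Where the integrand is nonzero, $r\le|x-y|+\rho<t'$, so that $1\le\sigma<\tau$. Also
\[
(t-s)^2-|x-y|^2=(t'^2-r^2)\Big(1-\frac\rho{\rho_*}\Big),\qquad
\rho_*=\frac{t'^2-r^2}{2(t'-r\cos\theta)}\le\frac{\tau-\sigma}{1-\cos\theta}.
\]
The inequality holds because $2(t'-r\cos\theta)=(t'+r)(1-\cos\theta)+(t'-r)(1+\cos\theta)$.
The integral in $\rho$ is a Beta integral,
\[
\int_0^{\rho_*}\rho^{\mu-1}(1-\rho/\rho_*)^{-1/2}d\rho=C_\mu\,\rho_*^\mu,
\]
and $\int_0^{2\pi}\rho_*^\mu\,d\theta\ls(\tau-\sigma)^\mu$ since $2\mu<1$.
Finally $t'\ge t(\tau-\sigma)/\tau$, so $t'^2-r^2\ge t(\tau-\sigma)^2/\tau$. Therefore
\[
|E*H|(t,x)\ls\Big(\frac\tau t\Big)^{1/2}\int_1^\tau\sigma^{-\nu}(\tau-\sigma)^{\mu-1}d\sigma
\ls\Big(\frac\tau t\Big)^{1/2}\tau^{\mu-\min\{\nu,1\}}.\qedhere
\]
\end{proof}

The case $\kappa=0$ of the next lemma is where the logarithm is removed. We note first that
\begin{equation}\label{L1}
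\int_{r\le t-1}\cW_0\,dx=2\pi t^{-1/2}\int_0^{t-1}r^{-1/2}(t-r)^{-1-\delta}dr\ls t^{-1}.
\end{equation}

\begin{lemma}\label{lem:charge}
Let $0\le\kappa<1/2$ and $|H|\le\cW_\kappa$. If $\kappa=0$, assume also that
\begin{equation}\label{charge}
\Big|\int_1^t\int_{\R^2}H\,dy\,ds\Big|\le1\qquad\text{for }1\le t\le T.
\end{equation}
Then $|E*H|\ls t^{-1/2}\tau^{\kappa-1/2}$.
\end{lemma}

\begin{proof}
For $\kappa>0$ this follows from Lemma \ref{lem:beta}, since $\cW_\kappa\le r^{\kappa-2}\tau^{-1-\delta}$.

Let $\kappa=0$. Fix $(t,x)\in\Lambda$, put $\tau=t-|x|$, and split $H(s,y)$ at the time $s=\tau/4$.
For $s\ge\tau/4$ we have $|H(s,y)|\ls\tau^{-1/4}\cW_{1/4}(s,y)$.
By the case $\kappa=1/4$, this part contributes $O(\tau^{-1/4}\cdot t^{-1/2}\tau^{-1/4})$, as required.

For $|y|\le s\le\tau/4$, every point $(t',x')$ of the segment from $(t,x)$ to $(t-s,x-y)$ has $t'\ge t/2$ and $t'-|x'|\ge\tau/2$.
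So \eqref{E} gives
\[
E(t-s,x-y)=E(t,x)+O(s\,t^{-1/2}\tau^{-3/2}).
\]
By \eqref{charge}, the first term contributes at most $E(t,x)\ls t^{-1/2}\tau^{-1/2}$.
By \eqref{L1}, the second contributes at most a constant times
$t^{-1/2}\tau^{-3/2}\int_0^{\tau/4}s\cdot s^{-1}ds\le t^{-1/2}\tau^{-1/2}$.
\end{proof}

The remaining two lemmas of this section concern derivatives.

\begin{lemma}\label{lem:compact}
Let $0\le\kappa<1/2$. If $G\in C^1$ vanishes for $r\ge1$ and $|\p^{\le1}G|\le t^{\kappa-1}$, then
$|\p(E*G)|\ls\w{x}^{-1/2}\tau^{\kappa-1}$.
\end{lemma}

\begin{proof}
Using a smooth cutoff in $t-r$, write $E=E_1+E_2$, where $E_1$ vanishes for $t-r\ge2$ and $E_2$ vanishes for $t-r\le1$.
Then $\p(E*G)=E_1*\p G+(\p E_2)*G$. By \eqref{E},
\[
|E_1|+|\p E_2|\ls r^{-1/2}k(t-r),\qquad k(s)=s^{-1/2}(1+s)^{-1}\mathbf 1_{s>0}.
\]
Hence
\[
|\p(E*G)|(t,x)\ls\int_{|y|\le1}|x-y|^{-1/2}\int_1^\infty k(t-|x-y|-s)\,s^{\kappa-1}ds\,dy.
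\]
The inner integral vanishes unless $t-|x-y|\ge1$. In that case $t-|x-y|\ge\max\{1,\tau-1\}\ge\tau/2$,
and the inner integral is $O(\tau^{\kappa-1})$ by \eqref{conv}.
\end{proof}

\begin{lemma}\label{lem:char}
Let $0\le\kappa<1/2$. Suppose that in the region $r\ge1$ the function $\phi$ is of class $C^2$ and satisfies
$|\Box\phi|\le\cW_\kappa$ and $|Z^{\le2}\phi|\le t^{-1/2}\tau^{\kappa-1/2}$. Then in that region
\[
|\p\phi|\ls r^{-1/2}\tau^{\kappa-1},\qquad|\bar\p\phi|\ls r^{-1}t^{-1/2}\tau^{\kappa-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\psi=r^{1/2}\phi$ and $\p_\pm=\p_t\pm\p_r$. Then
$\p_+\p_-\psi=r^{1/2}\Box\phi+r^{-3/2}(\Omega^2\phi+\phi/4)$, so
\begin{equation}\label{transport}
|\p_+\p_-\psi|\ls r^{-1}t^{\kappa-1/2}\tau^{-1-\delta}+r^{-3/2}t^{-1/2}\tau^{\kappa-1/2}.
\end{equation}
Since $t\ge\max\{r,\tau\}$, the right side is $O(r^{\kappa-3/2}\tau^{\kappa-1})$, which is integrable in $r$ for fixed $\tau$.
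On $r=1$ the hypothesis gives $|\p_-\psi|\ls\tau^{\kappa-1}$.
Integrating from $r=1$ along outgoing rays, on which $\tau$ is constant, we get
\[
|\p_-\psi|\ls\tau^{\kappa-1}.
\]

Next follow the incoming ray through $(t,x)$ backwards until it leaves $\Lambda$, where $\p_+\psi=0$.
Its point of radius $\rho\ge r$ has time $s=t+r-\rho\in[t/2,t]$, and $\sigma=s-\rho\in[1,t]$.
Where $\rho\le t/4$ we have $\sigma\ge t/2$, and the right side of \eqref{transport} at that point is $O(\rho^{-3/2}t^{\kappa-1})$.
Elsewhere $\rho$ is comparable to $t$. Thus
\[
|\p_+\psi|\ls t^{\kappa-1}\int_r^\infty\rho^{-3/2}d\rho
+\int_1^t\big(t^{\kappa-3/2}\sigma^{-1-\delta}+t^{-2}\sigma^{\kappa-1/2}\big)d\sigma
\ls r^{-1/2}t^{\kappa-1}.
\]
The lemma now follows from $t^{\kappa-1}\le t^{-1/2}\tau^{\kappa-1/2}\le\tau^{\kappa-1}$ and
\[
|\bar\p\phi|\ls r^{-1/2}|\p_+\psi|+r^{-1}|Z^{\le1}\phi|,\qquad
|\p\phi|\ls r^{-1/2}(|\p_+\psi|+|\p_-\psi|)+r^{-1}|Z^{\le1}\phi|.\qedhere
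\]
\end{proof}

\section{Pointwise estimates of the initial boundary value problem}\label{sec:ibvp}

The following lemma is the only linear decay estimate that will be applied to $u$.

\begin{lemma}\label{lem:ibvp}
Let $m\ge5$, $0\le\kappa\le1/2-2\delta$ and $A>0$. Let $\phi\in C^{m+2}([t_0,T]\times\overline\cK)$ vanish on $\p\cK$ and outside $\Lambda$.
Suppose that $|\p^{\le m+1}\phi|\le A$ for $t\le t_0+1$, and that
\[
|Z^{\le m}\Box\phi|\le A\,\cW_\kappa.
\]
If $\kappa=0$, suppose also that $\big|\int_{t_0}^t\int_\cK\Box\phi\,dx\,ds\big|\le A$ for $t_0\le t\le T$. Then
\begin{align}
\|\p^{\le m}\phi(t)\|_{L^2(\cK_R)}&\le C_RA\,t^{\kappa-1}\qquad(R>1),\label{lin:LE}\\
|Z^{\le m-3}\phi|&\ls A\,t^{-1/2}\tau^{\kappa+\delta-1/2},\label{lin:u}\\
|\p Z^{\le m-5}\phi|&\ls A\,r^{-1/2}\tau^{\kappa-1},\label{lin:du}\\
|\bar\p Z^{\le m-5}\phi|&\ls A\,r^{-1}t^{-1/2}\tau^{\kappa+\delta-1/2}.\label{lin:good}
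\end{align}
\end{lemma}

\begin{proof}
Take $A=1$. For $t\le t_0+1$ there is nothing to prove.
Multiply $\phi$ by a smooth function of $t$ equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$.
This changes $Z^{\le m}\Box\phi$ by $O(1)$ on a fixed compact set, so the hypotheses persist up to a constant.
We may thus assume that $\phi$ is defined for all $t\le T$ and vanishes for $t\le t_0$.
Let $f=\Box\phi$, and let $\chi(x)$ be smooth, with $\chi=0$ for $r\le1/2$ and $\chi=1$ for $r\ge1$.

\emph{Step 1: the free wave.} Let $w=E*(\chi f)$. We claim that
\begin{equation}\label{w}
|Z^{\le m}w|\ls t^{-1/2}\tau^{\kappa-1/2}.
\end{equation}
This is Lemma \ref{lem:charge} for $H=Z^a(\chi f)$, $|a|\le m$, once \eqref{charge} is checked, up to a constant, when $\kappa=0$.
For $a=0$ it follows from the hypothesis, because $(1-\chi)f$ is supported in $r\le1$ and is $O(t^{-3/2})$.
For $a\ne0$, consider the leftmost factor of $Z^a$. If it is $\p_1$, $\p_2$ or $\Omega$, then $\int H\,dx=0$ at each time.
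If $Z^a=\p_tZ^b$, the integral in \eqref{charge} equals $\int Z^b(\chi f)(t,x)\,dx$, which is bounded by \eqref{L1}.

\emph{Step 2: near the obstacle.} The function $z=\phi-\chi w$ vanishes on $\p\cK$, and
\[
\Box z=(1-\chi^2)f+[\Delta,\chi]w
\]
vanishes for $r\ge1$. Since $\tau$ is comparable to $t$ for $r\le1$, the hypothesis and \eqref{w} give
$|\p^{\le m-1}\Box z|\ls t^{\kappa-1}$. Lemma \ref{lem:LE} and \eqref{w} now yield \eqref{lin:LE}.
By the Sobolev embedding,
\begin{equation}\label{near}
|\p^{\le m-2}\phi|\ls t^{\kappa-1}\qquad\text{in }\cK_1.
\end{equation}
This proves \eqref{lin:u}--\eqref{lin:good} for $r\le1$.

\emph{Step 3: away from the obstacle.} In $\R^2$ we have $\Box(\chi\phi)=\chi f+G$ with $G=-[\Delta,\chi]\phi$. Hence
\[
\phi=w+E*G\qquad\text{for }r\ge1.
\]
The function $G$ vanishes for $r\ge1$, and by \eqref{near},
\[
|Z^{\le m-3}G|\ls t^{\kappa-1}\mathbf 1_{r\le1}\le r^{\delta/2-2}\tau^{\kappa+\delta/2-1}.
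\]
Lemma \ref{lem:beta} with $\mu=\delta/2$ and $\nu=1-\kappa-\delta/2$, together with \eqref{w}, gives \eqref{lin:u}.
Now let $|a|\le m-5$. To get \eqref{lin:du}, apply Lemma \ref{lem:char} to $Z^aw$, using \eqref{w},
and Lemma \ref{lem:compact} to $Z^aG$.
To get \eqref{lin:good}, apply Lemma \ref{lem:char} to $Z^a\phi$ with $\kappa+\delta$ in place of $\kappa$, using \eqref{lin:u}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{Bootstrap assumptions}

Let $u$ be the solution from Section \ref{sec:local}, let $F=\Box u$, and put
\[
D=|\p Z^{\le N+1}u|,\qquad B=|\bar\p Z^{\le N+1}u|.
\]
We assume that $u$ exists on $[t_0,T]$ and satisfies there
\begin{equation}\label{BA}
D\le\eta\,r^{-1/2}\tau^{-1},\qquad B\le\eta\,r^{-1}t^{-1/2}\tau^{\delta-1/2}.
\end{equation}
The small constant $\eta\in(0,1)$ is fixed by the next lemma and does not depend on $\ve$ or $T$.

\subsection{Energy estimates}

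\begin{lemma}\label{lem:energy}
If $\eta$ is small enough and \eqref{BA} holds, then for $t_0\le t\le T$,
\begin{align}
\|\p\p^{\le2N}u(t)\|_{L^2(\cK)}&\ls\ve t^\delta,\label{en:d}\\
\|\p Z^{\le2N-1}u(t)\|_{L^2(\cK)}&\ls\ve t^{1/2+\delta}.\label{en:Z}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: one inequality for two families.} Let $\cA$ be one of the sets
\[
\cA_1=\{(j,0,0,0):j\le2N\},\qquad\cA_2=\{a:|a|\le2N-1\}.
\]
In both cases, if $a\in\cA$ and $b\le a$, then $b\in\cA$; if moreover $b\ne a$, then $\p_tZ^b=Z^{b'}$ with $b'\in\cA$. Set
\[
X=\sum_{a\in\cA}|\p Z^au|,\qquad Y=\sum_{a\in\cA}|\bar\p Z^au|,\qquad S=BX^2+DXY.
\]
By \eqref{BA},
\begin{equation}\label{S}
S\ls\eta\,(t^{-1}X^2+\tau^{-2}Y^2).
\end{equation}
Indeed, for $r\le t/2$ we have $B\ls D\ls\eta t^{-1}$ and $Y\ls X$. For $r\ge t/2$ we have $B\ls\eta t^{-1}$ and
$D\ls\eta t^{-1/2}\tau^{-1}$.

We use the ghost weight $p=1+\tau^{-1}$, which satisfies $1\le p\le2$ and $\p_\alpha p=-\tau^{-2}\xi_\alpha$ on $\Lambda$.
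For $v=Z^au$ with $a\in\cA$,
\begin{equation}\label{ghost}
\tfrac12\p_t(p|\p v|^2)-\dive(p\,\p_tv\,\nabla v)+\tfrac12\tau^{-2}|\bar\p v|^2=p\,\p_tv\,Z^aF.
\end{equation}
By \eqref{leibniz}, the right side is a sum of terms
\[
I=\p_tv\,h^{\alpha\beta}\p^2_{\alpha\beta}f,\qquad h^{\alpha\beta}=p\,P^{\alpha\beta\gamma}\p_\gamma g,
\]
where $P$ is null, $f=Z^bu$, $g=Z^cu$ and $b+c\le a$. If $|b|\le N$, then $I=O(S)$ by \eqref{null:est}.
If $|b|>N$, then $|c|<N$, so $h=O(\eta)$, and we use the identities
\begin{gather}
I=\p_\alpha(h^{\alpha\beta}\p_tv\,\p_\beta f)-(\p_\alpha h^{\alpha\beta})\p_tv\,\p_\beta f
-h^{\alpha\beta}\p_\alpha\p_tv\,\p_\beta f,\notag\\
h^{\alpha\beta}\p_\alpha\p_tv\,\p_\beta f+h^{\alpha\beta}\p_\alpha v\,\p_\beta\p_tf
=\p_t(h^{\alpha\beta}\p_\alpha v\,\p_\beta f)-(\p_th^{\alpha\beta})\p_\alpha v\,\p_\beta f.\label{ibp}
\end{gather}
By \eqref{frame}, $\p_\alpha(p\,\p_\gamma g)=\lambda\xi_\alpha\xi_\gamma+O(B)$ with $\lambda=p\,\p_t^2g-\tau^{-2}\p_tg=O(D)$.
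Together with \eqref{frame} and the null condition, this shows that the two terms in which $h$ is differentiated are $O(S)$.
If $b=a$, the two terms on the left of \eqref{ibp} are equal.
If $b\ne a$, the second of them is $O(S)$, again by \eqref{frame} and the null condition, since $\p_tf=Z^{b'}u$ with $b'\in\cA$.
Thus, with $\vartheta=1/2$ or $\vartheta=1$,
\[
I=\p_\alpha(h^{\alpha\beta}\p_tv\,\p_\beta f)-\vartheta\,\p_t(h^{\alpha\beta}\p_\alpha v\,\p_\beta f)+O(S).
\]

Integrate \eqref{ghost} over $[t_0,t]\times\cK$ and sum over $a\in\cA$.
(For $v=\p_t^{2N}u$ this is justified by mollifying in $t$, which preserves the boundary condition, and using Friedrichs' lemma.)
The terms with $h$ change the energy density by $O(\eta X^2)$, and every flux through $\p\cK$ contains the factor $\p_tv$.
For small $\eta$, the term $\eta\tau^{-2}Y^2$ in \eqref{S} is absorbed by the left side of \eqref{ghost}. We obtain
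\begin{equation}\label{en:main}
\|X(t)\|_{L^2}^2\ls\ve^2+\eta\int_{t_0}^t\|X(s)\|_{L^2}^2\frac{ds}s
+\sum_{a\in\cA}\int_{t_0}^t\int_{\p\cK}|\p_tZ^au|\,X.
\end{equation}

\emph{Step 2: proof of \eqref{en:d}.}
Let $e_l=\sum_j\|\nabla^l\p_t^ju(t)\|_{L^2}$, where $j\ge0$ and $1\le j+l\le2N+1$.
For $\cA=\cA_1$ the boundary term in \eqref{en:main} vanishes.
Gronwall's inequality gives $e_0+e_1\ls\ve t^{C\eta}\le\ve t^\delta$ for small $\eta$.
For $l\ge2$, apply \eqref{elliptic} to $\p_t^ju$, with $\Delta\p_t^ju=\p_t^{j+2}u-\p_t^jF$. This gives
\[
e_l\ls e_0+\dots+e_{l-1}+\|\p^{\le2N-1}F\|_{L^2}.
\]
By \eqref{BA} the last norm is $O(\eta\sum_le_l)$.
Induction on $l$ yields $\sum_le_l\ls\ve t^\delta+\eta\sum_le_l$, and \eqref{en:d} follows.

\emph{Step 3: proof of \eqref{en:Z}.}
For $\cA=\cA_2$, the trace theorem and \eqref{en:d} bound the boundary term in \eqref{en:main} by $C\ve^2t^{1+2\delta}$.
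So $M=\sup_{t\le T}t^{-1-2\delta}\|X(t)\|_{L^2}^2$ satisfies $M\ls\ve^2+\eta M$, and \eqref{en:Z} follows.
\end{proof}

\section{Improved pointwise estimates and proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Decay of the nonlinearity}

Assume \eqref{BA}. Integrating $\p_tu$ in time and using \eqref{en:d} and the Sobolev embedding,
we get $|\p^{\le2N-1}u|\ls\ve$ for $t\le t_0+1$.
So, to apply Lemma \ref{lem:ibvp} to $u$ with $m\le2N-4$ and $A\ge C\ve$, only the hypotheses on $F=\Box u$ need checking.

\begin{lemma}\label{lem:F}
If \eqref{BA} holds, then for $t_0\le t\le T$,
\[
|Z^{\le2N-28}F|\ls\ve\,\cW_0,\qquad\Big|\int_{t_0}^t\int_\cK F\,dx\,ds\Big|\ls\ve^2.
\]
\end{lemma}

\begin{proof}
Let $\kappa=1/2-2\delta$ and $m_j=2N-4-6j$. We show by induction that
\begin{equation}\label{induct}
|Z^{\le m_j}F|\ls\ve\,t^{(4-j)\kappa}\,\cW_0,\qquad j=0,1,2,3,4.
\end{equation}
The case $j=4$ is the first assertion. For $|a|\le2N$, each term of \eqref{leibniz} has $|b|\le N$ or $|c|\le N$.
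So \eqref{null:est} gives
\begin{equation}\label{product}
|Z^{\le m}F|\ls B\,|\p Z^{\le m+1}u|+D\,|\bar\p Z^{\le m+1}u|\qquad(m\le2N-4).
\end{equation}

By \eqref{sobolev} and \eqref{en:Z}, $|\p Z^{\le2N-3}u|\ls\ve t^{1/2+\delta}r^{-1/2}$.
Bounding $\bar\p$ by $\p$ in \eqref{product} and using \eqref{BA}, we get
\[
|Z^{\le m_0}F|\ls\ve\,t^{1/2+\delta}r^{-1}\tau^{-1}\le\ve\,t^{3/2+2\delta}\,\cW_0.
\]
Since $\delta\le1/20$, we have $3/2+2\delta\le4\kappa$. This proves \eqref{induct} for $j=0$.

Suppose that \eqref{induct} holds for some $j\le3$. On any interval $[t_0,T']\subset[t_0,T]$,
Lemma \ref{lem:ibvp} applies with $m=m_j$ and $A=C\ve(T')^{(3-j)\kappa}$.
Evaluating its conclusions at $t=T'$, we find that for all $t\le T$,
\begin{equation}\label{step}
\begin{split}
|\p Z^{\le m_j-5}u|&\ls\ve\,t^{(3-j)\kappa}\,r^{-1/2}\tau^{\kappa-1},\\
|\bar\p Z^{\le m_j-5}u|&\ls\ve\,t^{(3-j)\kappa}\,r^{-1}t^{-1/2}\tau^{\kappa+\delta-1/2}.
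\end{split}
\end{equation}
Inserting \eqref{step} and \eqref{BA} into \eqref{product} gives
\[
|Z^{\le m_j-6}F|\ls\ve\,t^{(3-j)\kappa}\,r^{-3/2}t^{-1/2}\tau^{\kappa+\delta-3/2}=\ve\,t^{(3-j)\kappa}\,\cW_0,
\]
which is \eqref{induct} for $j+1$.

Finally, \eqref{step} with $j=3$ shows that the vector $J$ in \eqref{div} satisfies $|J|\ls\ve^2r^{-1}\tau^{-1-4\delta}$.
By the divergence theorem,
\[
\Big|\int_{t_0}^t\int_\cK F\,dx\,ds\Big|\le2\sup_{s\le t}\int_\cK|J(s,x)|\,dx+\int_{t_0}^t\int_{\p\cK}|J|\ls\ve^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\eta$ small enough for Lemma \ref{lem:energy} and for the continuation criterion of Section \ref{sec:local}.
Suppose that \eqref{BA} holds on $[t_0,T]$. By Lemma \ref{lem:F}, we may apply Lemma \ref{lem:ibvp} to $u$ with
\[
\kappa=0,\qquad m=2N-28,\qquad A=C\ve.
\]
Since $m-5=2N-33\ge N+1$, the estimates \eqref{lin:du} and \eqref{lin:good} give \eqref{BA} with $C_*\ve$ in place of $\eta$,
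where $C_*$ is independent of $\ve$ and $T$.

The least constant for which \eqref{BA} holds on $[t_0,T]$ depends continuously on $T$, and it is $O(\ve)$ for $T=t_0$.
Choose $\ve_0$ so small that this initial value and $C_*\ve$ are both at most $\eta/2$.
Then \eqref{BA} holds on the whole interval of existence.
By \eqref{en:d} and the continuation criterion, $u$ is global.

The conclusions of Lemma \ref{lem:ibvp} with the above parameters now hold for all $T$.
In the original variables, \eqref{lin:du}, \eqref{lin:u} and \eqref{lin:LE} are \eqref{thm:a}, \eqref{thm:c} and \eqref{thm:LE}.
The estimate \eqref{thm:b} follows from \eqref{lin:good} where $r\ge t/2$, and from \eqref{lin:du} where $r\le t/2$.
\end{proof}

\end{document}
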